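\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{tthm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\ssc}{\text{sc}}

\begin{document}

\title{Fredholm Theory on Arbitrary Scales:\\ Implicit Function Theorems without Normal Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

This paper takes up the Fredholm theory developed by Hofer, Wysocki and Zehnder in \cite{II}. Their main result \cite[Theorem 5.22]{II} says that a Fredholm section with compact solution set can be moved into general position by a small $\ssc^+$-section. It rests on two hypotheses. The M-polyfold must be built on Hilbert spaces. Moreover, at every smooth point the section must have a filling which, in suitable coordinates, is a contraction germ up to finitely many dimensions.

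The most general version known to us is in the book \cite[Chapters 3 and 5]{book}. There splicings are replaced by tame retracts, and the Hilbert hypothesis by the existence of sc-smooth bump functions. The filling and the normal form remain. We shall show that bump functions always exist, that the filling and the normal form can be replaced by a priori estimates, and that these estimates cannot be relaxed by one level. The notions and facts we take from the literature are collected in the glossary, Section \ref{glossary}.

Our first result is Theorem \ref{bump}.

\begin{tthm}[Partitions of unity]
Every sc-Banach space admits sc-smooth bump functions. Every M-polyfold admits sc-smooth partitions of unity.
\end{tthm}

This includes scales such as $C^m(S^1)$, none of whose levels carries a $C^1$ bump function. Thus the hypothesis discussed in \cite[Section 5.5]{book} can be deleted wherever it occurs.

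In order to describe the second result we consider an sc-smooth map $g(a,w)$. Here $a$ is a finite-dimensional parameter, for example a gluing parameter. The spaces $W(a)$ containing $w$ and $Z(a)$ containing $g(a,w)$ are the fibers of two splicings, so they may jump with $a$. The following is a special case of Theorem \ref{germ} and Proposition \ref{linear}.

\begin{tthm}[Implicit functions]
Let $g(0)=0$ and let $D_wg(0)$ be an sc-isomorphism. Assume that for every large $m$ the operators $D_wg(a,w):W(a)_m\to Z(a)_m$ have uniformly bounded inverses at the smooth points of a neighborhood of $0$ on level $m$. Assume also that $W$ is a Sobolev scale on a closed manifold, or that $g(a,\cdot)$ is of class $C^1$ on every level for each fixed $a$. Then $g(a,w)=0$ has a unique solution germ $w=\delta(a)$, and $\delta$ is smooth at $0$.
\end{tthm}

No filling, no contraction and no continuity of $D_wg$ in the operator norm as $a$ varies are required. For general scales and maps we assume in addition an estimate for differences. This leads to the class of {\bf elliptic sections} (Definition \ref{ellsec}), which contains the Fredholm sections of \cite{II}. Here is a version of the main result, Theorem \ref{main}.

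\begin{tthm}[Perturbations]
Let $f$ be an elliptic section of a strong bundle over an arbitrary tame M-polyfold $X$, and let $f^{-1}(0)$ be compact. Given an open neighborhood $U$ of $f^{-1}(0)$, there are arbitrarily small $\ssc^+$-sections $s$ supported in $U$ for which $f+s$ is in general position and $(f+s)^{-1}(0)$ is a compact smooth manifold with corners.
\end{tthm}

One would like to go further. The sc-calculus controls a derivative on level $m$ only over points of level $m+1$. The natural conjecture is therefore that uniform invertibility on level $m$, over a neighborhood on level $m+1$, suffices for a proper and regularizing map. This is false, even on the most familiar scale (Theorem \ref{counter}).

\begin{tthm}[Sharpness]
On the scale $E_m=H^m(S^1)$ there is an sc-smooth regularizing map $f$ with $f(0)=0$ having the following properties. It is injective and proper on every level. Its derivative is a norm-continuous map from $E_{m+1}$ into the invertible operators on $E_m$. Yet, for some smooth $v$, the equation $f(x)=tv$ has no solution for any $t\neq0$.
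\end{tthm}

Filippenko, Zhou and Wehrheim \cite{FZW} gave counterexamples to the inverse and implicit function theorems in the sc-calculus. In their examples the differentials degenerate along smooth points. They asked whether invertibility of all differentials implies local bijectivity. Our example gives a negative answer if invertibility is understood on the levels on which the differential is defined. Wehrheim \cite[Remark 4.2]{W} observed that the above norm continuity is too weak for the contraction argument; the example shows that it is too weak for the conclusion.

The closest positive result is Wehrheim's criterion \cite{W}. It derives the contraction normal form for an already filled map from equicontinuity properties of $D_wg$. A different route, through tame estimates, is taken by Gerstenberger \cite{G}. Solving an equation by means of bounded right inverses alone is in the spirit of Ekeland \cite{E}. Our bump functions are obtained by a renorming technique of H\'ajek \cite{H}, see also \cite{DHR}. The finite-dimensional reduction and the use of Sard's theorem follow \cite{II}.

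Some limits should be stated. We do not claim that an elliptic section cannot be brought into normal form a posteriori; the gain is that no filling or normal form has to be found. We do not know whether the estimate for differences is redundant on every scale. At the boundary we treat general position, and not the weaker good position of \cite{II}.

\section{Analysis of Elliptic Germs}

\subsection{Elliptic Germs}

Let $V$ be a convex relatively open neighborhood of $0$ in $[0,\infty)^e\times\R^{n-e}$. Let $\pi_a$ and $\rho_a$, $a\in V$, be projections of the sc-Banach spaces $W$ and $Z$ such that $(a,w)\mapsto\pi_aw$ and $(a,z)\mapsto\rho_az$ are sc-smooth. Put $W(a)=\pi_aW$ and $Z(a)=\rho_aZ$. The associated {\bf standard bundle} has the base $\{(a,w)\mid w\in W(a)\}$ and the fibers $Z(a)$. The case $\pi_a=1$, $\rho_a=1$ is allowed. By a germ we mean an sc-smooth section $g$ of a standard bundle, defined near $0$. When convenient we extend it by $g(a,\pi_aw)$.

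\begin{defn}
The germ $g$ is {\bf elliptic} if $D_wg(0):W(0)\to Z(0)$ is sc-Fredholm and if for all large $m$ there are $c,\eta>0$ and $m'\geq m$ such that the following holds for $|a|<\eta$.
\begin{itemize}
\item[(E1)] For every smooth $w\in W(a)$ with $|w|_m<\eta$, the operator $D_wg(a,w):W(a)_m\to Z(a)_m$ is Fredholm, has the same index as $D_wg(0)$, and satisfies
$$|h|_m\leq c\bigl(|D_wg(a,w)h|_m+|h|_0\bigr).$$
\item[(E2)] For $w,w'\in W(a)_{m'}$ with $|w|_{m'},|w'|_{m'}<\eta$,
$$|w-w'|_m\leq c\bigl(|g(a,w)-g(a,w')|_m+|w-w'|_0\bigr).$$
\end{itemize}
It is {\bf nondegenerate} if $g(0)=0$ and $D_wg(0)$ is an sc-isomorphism.
\end{defn}

\begin{lem}\label{stab}
If $g$ is elliptic and $s(\lambda,a,w)$ is an $\ssc^+$-section depending on a further parameter $\lambda\in\R^l$, then $g+s$ is an elliptic germ with the parameters $(\lambda,a)$. Conditions {\rm(E1)} and {\rm(E2)} are preserved separately.
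\end{lem}

\begin{proof}
At smooth points $D_ws$ is an $\ssc^+$-operator, so it changes neither the Fredholm property nor the index. Let $m\geq1$. The map $s$ is of class $C^1$ from level $m$ to level $m$, and $D_ws(0)$ is bounded from $W_{m-1}$ to $Z_m$. Since $W_m\subset W_{m-1}$ is compact, $|h|_{m-1}\leq\varepsilon|h|_m+C_\varepsilon|h|_0$ for every $\varepsilon>0$. Hence for every $\varepsilon>0$ we have
$$|D_ws(\lambda,a,w)h|_m\leq\varepsilon|h|_m+C'_\varepsilon|h|_0$$
near $0$ on level $m$. Integration along segments gives the same bound for differences. For $\varepsilon=1/(2c)$ the first term is absorbed in (E1) and (E2).
\end{proof}

Let $g$ be elliptic with $g(0)=0$. Choose a linear isomorphism $z$ from $\R^q$ onto a smooth complement of the range of $D_wg(0)$ in $Z(0)$. Choose a bounded linear map $\ell:W_0\to\R^p$ which is an isomorphism on the kernel of $D_wg(0)$. The {\bf stabilization} of $g$ is
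\begin{equation}\label{G}
G(a,b;w,\mu)=\bigl(g(a,w)+\rho_az(\mu),\ \ell w-b\bigr),
\end{equation}
with the parameters $(a,b)\in V\times\R^p$ and the unknowns $(w,\mu)\in W(a)\oplus\R^q$. It is an $\ssc^+$-perturbation of the elliptic germ $(g(a,w),0)$. Hence it is elliptic, and it is nondegenerate by construction.

\subsection{Existence of Solution Germs}

A germ of a map $u:(V,0)\to W$ is called {\bf $C^j$ at $0$} if, for every $m$, it is a $C^j$-map into $W_m$ on some neighborhood of $0$. It is {\bf smooth at $0$} if this holds for all $j$.

\begin{thm}\label{germ}
Let $g$ be a nondegenerate elliptic germ. Then there is a germ $\delta:(V,0)\to(W,0)$, smooth at $0$, with
$$\delta(a)\in W(a)\quad\text{and}\quad g(a,\delta(a))=0.$$
For some $m_0$, the points $(a,\delta(a))$ are the only zeros of $g$ in a neighborhood of $0$ on level $m_0$.
\end{thm}

The proof uses the sc-smooth map
$$H(a,w)=\bigl(g(a,\pi_aw),\ w-\pi_aw\bigr),$$
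which is defined near $0$ in $V\oplus W$ and has the same zeros as $g$.

\begin{lem}\label{est}
If $g$ is nondegenerate, then {\rm(E1)} holds without the term $|h|_0$ and {\rm(E2)} holds without the term $|w-w'|_0$, after $c$ and $\eta$ are changed. Each of the two conclusions uses only the corresponding condition. In particular, the operators in {\rm(E1)} are invertible, with inverses of norm at most $c$, and
\begin{equation}\label{lowerH}
|w-w'|_m\leq C|H(a,w)-H(a,w')|_m
\end{equation}
near $0$ in $V\oplus W_{m'}$.
\end{lem}

\begin{proof}
We have $D_wH(0)h=(D_wg(0)\pi_0h,\,h-\pi_0h)$, so $|h|_0\leq C|D_wH(0)h|_0$. The map $H$ is $C^1$ from level $1$ to level $0$. Hence for every $\varepsilon>0$, near $0$ on level $1$,
\begin{align*}
|h|_0&\leq C|D_wH(a,w)h|_0+\varepsilon|h|_1,\\
|w-w'|_0&\leq C|H(a,w)-H(a,w')|_0+\varepsilon|w-w'|_1.
\end{align*}
On $W(a)$ the second component of $H$ vanishes. We insert these inequalities into (E1) and (E2) and absorb the last terms. The operators in (E1) are now injective and have index $0$, so they are invertible. Finally, \eqref{lowerH} follows by splitting $w-w'$ with $\pi_a$.
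\end{proof}

\begin{proof}[Proof of existence and uniqueness in Theorem \ref{germ}]
Uniqueness follows from \eqref{lowerH}. For existence, fix a large $M$ and the constants $c,\eta$ of Lemma \ref{est} on level $M$. The vector $y=-g(a,0)$ is smooth, and $R:=2c|y|_M<\eta$ if $a$ is small. We may assume $y\neq0$.

Given $N$, we define smooth points $w_0=0$ and $w_{k+1}=w_k+h_k/N$, $0\leq k<N$. Here $h_k\in W(a)$ is smooth and satisfies
$$|h_k|_M\leq R,\qquad |D_wg(a,w_k)h_k-y|_M\leq1/N.$$
Such a vector exists because $|w_k|_M\leq R$, so that $D_wg(a,w_k)$ has an inverse of norm at most $c$, and because smooth vectors are dense.

The closure $\Sigma$ in $W_{M-1}$ of the ball of radius $R$ in $W(a)_M$ is compact and convex. For small $a$ it lies in the domain of $g(a,\cdot)$. This map is $C^1$ from level $M-1$ to level $M-2$, so its derivative is uniformly continuous on $\Sigma$. Consequently
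$$g(a,w_{k+1})-g(a,w_k)=y/N+o(1/N)\quad\text{in }Z_{M-2},$$
uniformly in $k$. Summing over $k$ gives $g(a,w_N)\to g(a,0)+y=0$ as $N\to\infty$. A subsequence of the end points converges in $\Sigma$ to a zero $w$ with $|w|_{M-1}\leq C|g(a,0)|_M$.

By uniqueness, the zeros obtained from different large $M$ agree for small $a$. They define a germ $\delta$ such that, for every $m$, we have $\delta(a)\in W_m$ for small $a$ and $|\delta(a)|_m\to0$ as $a\to0$.
\end{proof}

\subsection{Regularity of Solution Germs}

\begin{lem}\label{reg}
Let $H(a,w)$ take values in an sc-Banach space. Assume that for every large $m$ there are $m'\geq m$ and a neighborhood of $0$ in $V\oplus W_{m'}$ on which $H$ is a $C^1$-map into level $m$ and satisfies \eqref{lowerH}. If $H(a,u(a))=0$, $u(0)=0$, and $u(a)\to0$ on every level as $a\to0$, then $u$ is $C^1$ at $0$.
\end{lem}

\begin{proof}
For $a,a'$ near $0$,
$$|u(a')-u(a)|_m\leq C|H(a',u(a))-H(a,u(a))|_m\leq C'|a'-a|.$$
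Thus $u$ is Lipschitz near $0$ on every level. Put $L(a)=D_wH(a,u(a))$. By \eqref{lowerH}, $|h|_m\leq C|L(a)h|_m$ for $h\in W_{m'}$.

Let $q_\tau$ be the difference quotients of $u$ at $a$ in the $i$-th coordinate direction, one-sided at the boundary. Since $u$ is Lipschitz on level $m'$, we have $L(a)q_\tau\to-\partial_iH(a,u(a))$ on level $m$. Hence $q_\tau$ is a Cauchy family in $W_m$. As $m$ is arbitrary, $\partial_iu(a)$ exists on any given level for small $a$, and $L(a)\partial_iu(a)=-\partial_iH(a,u(a))$. Finally,
$$|\partial_iu(a')-\partial_iu(a)|_m\leq C\,|L(a')\partial_iu(a)+\partial_iH(a',u(a'))|_m\longrightarrow0$$
as $a'\to a$. So the partial derivatives are continuous.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{germ}]
By Lemma \ref{reg}, $\delta$ is $C^1$ at $0$. Suppose it is $C^j$ at $0$, and let $\alpha$ be a multi-index of order $j$. Differentiating $H(a,\delta(a))=0$ gives
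$$L(a)\,\partial^\alpha\delta(a)=z_\alpha(a),\qquad L(a)=D_wH(a,\delta(a)).$$
Here $z_\alpha$ involves only derivatives of $H$ at $(a,\delta(a))$ and derivatives of $\delta$ of order less than $j$. Hence $z_\alpha$ is $C^1$ at $0$. Lemma \ref{reg} now applies to the map
$$(a,h)\mapsto L(a)\bigl(h+\partial^\alpha\delta(0)\bigr)-z_\alpha(a)$$
and to $u=\partial^\alpha\delta-\partial^\alpha\delta(0)$. It shows that $\delta$ is $C^{j+1}$ at $0$.
\end{proof}

\subsection{A Linear Criterion}

\begin{prop}\label{linear}
Let $D_wg(0)$ be sc-Fredholm and let $g$ satisfy {\rm(E1)} for all large $m$. Then $g$ is elliptic in each of the following cases.
\begin{itemize}
\item[(i)] For every $m$ there are $m'$ and $C$ with $|h|_{m+2}^2\leq C|h|_m|h|_{m'}$ for all $h\in W_\infty$.
\item[(ii)] For all large $m$ and small $a$, the map $g(a,\cdot)$ is $C^1$ from a ball about $0$ in $W(a)_m$, of radius independent of $a$, into $Z_m$.
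\end{itemize}
\end{prop}

Condition (i) holds, with $m'=m+4$, for the Sobolev scales on a closed manifold.

\begin{proof}
(i) We may take $m'\geq m+2$. Let $w$ and $w'=w+h$ be smooth and small on level $m'$. Since $g$ is $C^2$ from level $m+2$ to level $m$,
$$|g(a,w')-g(a,w)-D_wg(a,w)h|_m\leq C|h|_{m+2}^2\leq C'|h|_m|h|_{m'}.$$
The right-hand side is absorbed in (E1). This gives (E2) for smooth points, and by density for all points.

(ii) Subtracting $\rho_ag(0)$, we may assume $g(0)=0$. Let $G$ be the stabilization \eqref{G}, put $u=(w,\mu)$ and $G_a=G(a,0;\cdot)$. By Lemmas \ref{stab} and \ref{est}, $DG_a(u)$ has an inverse of norm at most $c$ on level $m$ at the smooth points of a ball of radius $\eta$. By norm continuity in $u$, this holds at all points of the ball.

The local Hadamard--L\'evy theorem \cite{J} states that such a $C^1$-map has a $c$-Lipschitz right inverse on the ball of radius $\eta/c$ about $G_a(0)$, sending $G_a(0)$ to $0$. As $G$ is continuous at $0$ on level $m$, a smaller ball of fixed radius is mapped by $G_a$ into that ball for all small $a$. On the smaller ball the right inverse is a left inverse, because the set where this holds is nonempty, open and closed. Hence $|u-u'|_m\leq c|G_a(u)-G_a(u')|_m$ there. Taking $\mu=\mu'=0$ gives (E2).
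\end{proof}

\section{Elliptic Sections}

From now on $Y\to X$ is a strong bundle over a tame M-polyfold.

\subsection{Fillings and Models}

Although fillings are no longer required, we continue to permit them. Let $f$ be a section of a local strong bundle over $O=r(U)$ with the fiber projections $\rho(y):F\to F$, and let $0\in O$. Following \cite[Chapter 3]{book}, a {\bf filling} of $f$ at $0$ is an sc-smooth map $g$, from a neighborhood of $0$ in $U$ into $F$, such that
\begin{itemize}
\item $g=f$ on $O$;
\item $\psi(y):=(1-\rho(r(y)))g(y)$ vanishes only on $O$;
\item $D\psi(0)$ maps $\ker Dr(0)$ isomorphically onto $\ker\rho(0)$.
\end{itemize}
The filled versions of \cite{II} are of this kind. For them $\psi$ is the filler.

A germ $g$ is a {\bf model} of the section $f$ at the smooth point $x$ if it is the push-forward, under a strong bundle isomorphism defined near $x$ and sending $x$ to $0$, either of $f$ itself or of a filling of a local representation of $f$.

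\begin{lem}\label{model}
Let $f(x)=0$ at a smooth point $x$, and let the elliptic germ $g$ be a model of $f$ at $x$. There is an sc-smooth map $\kappa$ from a neighborhood of $0$ in the base of $g$ to $X$ which identifies the zeros of $g$ near $0$ with those of $f$ near $x$. This identification is a homeomorphism on every level and preserves the degeneracy index. Moreover, $T\kappa(0)$ maps $\ker Dg(0)$ isomorphically onto $\ker f'(x)$. The operator $f'(x)|T^\partial_xX$ is Fredholm, and $f$ is in general position at $x$ if and only if $g$ is in general position at $0$.
\end{lem}

\begin{proof}
The assertions are invariant under strong bundle isomorphisms, and $Dg(0)$ is Fredholm because $D_wg(0)$ is. It remains to compare $f$ with a filling $g$, for which we take $\kappa=r$. The zeros agree by the first two properties of a filling. With respect to the splittings $T_0O\oplus\ker Dr(0)$ and $\operatorname{im}\rho(0)\oplus\ker\rho(0)$,
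$$Dg(0)=\begin{pmatrix}f'(0)&*\\0&D\psi(0)\end{pmatrix},$$
and the lower right entry is an isomorphism. By tameness, $T_0^\partial U=T_0^\partial O\oplus\ker Dr(0)$. So the restrictions to these spaces have the same triangular form, and the remaining assertions follow.
\end{proof}

\subsection{Definition and Stability}

\begin{defn}\label{ellsec}
An sc-smooth section $f$ is {\bf elliptic} if it has the following two properties.
\begin{itemize}
\item[(R)] It is regularizing. Moreover, if $x$ is smooth and $f(x_k)\to f(x)$ in $Y_{m,m+1}$, then $x_k\to x$ in $X_{m+1}$.
\item[(M)] At every smooth point it has a model which is an elliptic germ.
\end{itemize}
\end{defn}

Convergence in $Y_{m,m+1}$ includes convergence of the base points in $X_m$. By (R) and induction, the zeros of an elliptic section are smooth, and all levels induce the same topology on $f^{-1}(0)$.

\begin{prop}\label{stabsec}
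If $f$ is elliptic and $s$ is an $\ssc^+$-section of the pull-back of $Y$ to $\R^l\times X$, then $f(x)+s(\lambda,x)$ is an elliptic section over $\R^l\times X$.
\end{prop}

\begin{proof}
The section $s$ is continuous from level $m$ to level $(m,m+1)$, so (R) is preserved. If $g$ is a filling of $f$, then $g(y)+s(\lambda,r(y))$ is a filling of $f+s$, because $\psi$ does not change. Strong bundle isomorphisms preserve $\ssc^+$-sections. Hence (M) follows from Lemma \ref{stab}.
\end{proof}

A {\bf basic germ} is an sc-smooth map $g(a,w)=(g_1(a,w),\,w-B(a,w))\in\R^N\oplus W$ with $g(0)=0$, where $B$ is, on every level and near $0$ on that level, a contraction in $w$ with arbitrarily small constant.

\begin{prop}\label{compare}
Let $f$ be regularizing. Assume that at every smooth point it has a model which is the sum of a basic germ and an $\ssc^+$-section. Then $f$ is elliptic. In particular, the Fredholm sections of \cite[Definition 3.6]{II} are elliptic.
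\end{prop}

\begin{proof}
Take the contraction constant $1/2$. Then (E2) holds for the basic germ. At smooth points near $0$ on level $m$, the operator $D_wB$ has norm at most $1/2$ on $W_m$. This gives (E1) with index $-N$, and it shows that $D_wg(0)$ is sc-Fredholm. Lemma \ref{stab} yields (M).

Consider a sequence as in (R). In the model it becomes a sequence $(a_k,w_k)\to0$ on level $m$ with $z_k:=w_k-B(a_k,w_k)\to0$ in $W_{m+1}$. For large $k$, the contraction principle on level $m+1$ gives solutions $w_k'$ of $w=z_k+B(a_k,w)$ with $w'_k\to0$ in $W_{m+1}$. The contraction property on level $m$ forces $w'_k=w_k$. This proves (R).
\end{proof}

\section{Local Solutions of Elliptic Sections}

Let $f$ be elliptic and in general position at the zero $x$. Choose a tame chart
$$O\subset[0,\infty)^e\oplus E'\subset E$$
in which $x=0$, and write $t:E\to\R^e$ for the first projection. Let $d=\dim\ker f'(0)$ and $Q=[0,\infty)^e\times\R^{d-e}$.

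By tameness $t$ maps $T_0O$ onto $\R^e$. By general position it maps $\ker f'(0)$ onto $\R^e$. Hence there are bounded linear maps $\theta=(t,\theta'):E\to\R^e\times\R^{d-e}$ which are isomorphisms on $\ker f'(0)$. We call them {\bf admissible}.

\subsection{Parametrizations}

\begin{prop}\label{param}
An admissible $\theta$ maps a neighborhood of $0$ in $f^{-1}(0)$ homeomorphically onto a neighborhood of $0$ in $Q$. Its inverse $\gamma$ is smooth at $0$.
\end{prop}

\begin{proof}
Let $g$ be an elliptic model at $x$ and let $G$ be its stabilization \eqref{G}. Let $\delta(a,b)=(w(a,b),\mu(a,b))$ be the solution germ of $G$ given by Theorem \ref{germ}. By (R) and Lemma \ref{model}, the zeros of $g$ which are near $0$ on level $0$ are near $0$ on level $m_0$. Therefore $(a,b)\mapsto(a,w(a,b))$ is a homeomorphism between neighborhoods of $0$ in $\mu^{-1}(0)$ and in $g^{-1}(0)$. Its inverse is $(a,w)\mapsto(a,\ell w)$.

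The kernel of $DG(0)$ is the graph of $D\delta(0)$. It consists of the vectors satisfying
$$Dg(0)(\dot a,\dot w)+z(\dot\mu)=0,\qquad \dot b=\ell\dot w.$$
Thus $\ker D\mu(0)$ corresponds to $\ker Dg(0)$. By general position the first equation can be solved, for every $\dot\mu$, with $\dot a_1=\dots=\dot a_e=0$. So $D\mu(0)$ is surjective on this subspace.

We apply the finite-dimensional implicit function theorem to $\mu$, with $a_1,\dots,a_e$ among the free variables, and compose with $\kappa$. The result is a homeomorphism $\gamma_0$ from a neighborhood of $0$ in $Q$ onto a neighborhood of $0$ in $f^{-1}(0)$. It is smooth at $0$, it preserves the degeneracy index, and $D\gamma_0(0)$ is an isomorphism onto $\ker f'(0)$.

The map $\Psi=\theta\circ\gamma_0$ sends $Q$ into $Q$ and $\partial Q$ into $\partial Q$ near $0$, and $D\Psi(0)$ is invertible. Extend it to a local $C^1$-diffeomorphism of $\R^d$. In a small ball about $0$, the set $\Psi(Q)$ is closed, has interior points, and has its boundary in $\partial Q$. Since the interior of $Q$ in this ball is connected, $\Psi(Q)$ coincides with $Q$ there. The inverse of $\Psi$ is $C^j$ near $0$ for every $j$, and $\gamma=\gamma_0\circ\Psi^{-1}$.
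\end{proof}

\begin{lem}\label{open}
The section $f$ is in general position at all zeros near $x$.
\end{lem}

\begin{proof}
Otherwise there are zeros $x_k\to0$ at which $f'(x_k)|T^\partial_{x_k}O$ is not surjective. Its range is closed by Lemma \ref{model}. Hence it misses a smooth vector $v_k$ of the fiber over $x_k$.

As in the special curve lemma of \cite{KM}, we put multiples of these vectors on one curve. Take smooth functions $\chi_k$ on $\R$ with disjoint supports and $\chi_k(1/k)=1$, and put
$$v(\sigma)=\sum_k\varepsilon_k\chi_k(\sigma)v_k.$$
If $\varepsilon_k>0$ decreases fast enough, $v$ is a smooth curve in every $F_m$, and $v(0)=0$. The section
$$\widehat f(\sigma,\tau,y)=f(y)-\tau\rho(y)v(\sigma)$$
over $\R^2\times O$ is elliptic by Proposition \ref{stabsec}. It is in general position at $0$, and its linearization there has the kernel $\R^2\oplus\ker f'(0)$. So $(\theta,\sigma,\tau)$ is admissible for $\widehat f$.

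Apply Proposition \ref{param} to $\widehat f$. For large $k$, fix the coordinates $\theta=\theta(x_k)$ and $\sigma=1/k$ and let $\tau$ vary. We obtain a $C^1$-curve $y(\tau)$ in $O_1$ with
$$y(0)=x_k,\qquad t(y(\tau))=t(x_k),\qquad f(y(\tau))=\tau\varepsilon_k\rho(y(\tau))v_k.$$
Then $y'(0)\in T^\partial_{x_k}O$ and $f'(x_k)y'(0)=\varepsilon_kv_k$, a contradiction.
\end{proof}

\subsection{Local Solution Sets}

\begin{thm}\label{ift}
Let the elliptic section $f$ be in general position at the zero $x$. Then $f$ is in general position at all nearby zeros, and near $x$ the set $f^{-1}(0)$ is a smooth manifold with corners. Its corner index is the degeneracy index of $X$. Its tangent space at $y$ is $\ker f'(y)$, and the tangent space of the stratum through $y$ is $\ker f'(y)\cap T^\partial_yX$.
\end{thm}

\begin{proof}
Restrict $\gamma$ to a relatively open neighborhood of $0$ on which it is $C^1$ into $E_1$ and on whose image Lemma \ref{open} applies. Let $y=\gamma(q)$. By Proposition \ref{param} at $y$ and invariance of domain, $\dim\ker f'(y)=d$.

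Since $\theta\circ\gamma$ is the identity, $D\gamma(q)$ is injective. Its range lies in $\ker f'(y)$ and hence equals it. Therefore $\theta$, with its components reordered, is admissible in the chart translated to $y$. By Proposition \ref{param}, $\gamma$ is smooth at $q$. As $q$ is arbitrary, $\gamma$ is a $C^\infty$-map into every $E_m$.

The transition map between two such parametrizations is a composition of one of them, an sc-diffeomorphism and a bounded linear map. So it is smooth. The statements about the strata hold because the first $e$ components of $\theta$ are the boundary coordinates $t$.
\end{proof}

\section{Global Fredholm Theory}

\subsection{Bump Functions}

\begin{prop}\label{norm}
Let $E_1\subset E_0$ be a compact and dense inclusion of Banach spaces. Then $E_0$ has an equivalent norm $\nu$ which is of class $C^\infty$ on an open subset of $E_0$ containing $E_1\setminus\{0\}$.
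\end{prop}

\begin{proof}
By Schauder's theorem the unit ball of $E_0^*$ is precompact in $E_1^*$. For $n\geq1$ choose a finite subset $\Lambda_n$ of this ball which is a $4^{-n}$-net of it in the norm of $E_1^*$. Then $p_n(x)=\max_{\varphi\in\Lambda_n}|\varphi(x)|$ satisfies $p_n(x)\leq|x|_0$ and
\begin{equation}\label{net}
p_n(x)\geq|x|_0-4^{-n}|x|_1\quad\text{for }x\in E_1.
\end{equation}
By density, $p_n(x)\to|x|_0$ for all $x\in E_0$.

Choose smooth, even, convex functions $\psi_n\geq0$ on $\R$ with $\psi_n(s)=0$ for $|s|\leq1-2^{-n}$ and $\psi_n(s)\geq2$ for $|s|\geq1-2^{-n-1}$. Define
$$\Phi(x)=\sum_{n\geq1}\ \sum_{\varphi\in\Lambda_n}\psi_n(\varphi(x))\in[0,\infty].$$
This function is even, convex and lower semicontinuous. It vanishes for $|x|_0\leq1/2$, and $\Phi(x)\geq2$ for $|x|_0>1$. So $\{\Phi\leq1\}$ is the closed unit ball of a norm $\nu$ with $|x|_0\leq\nu(x)\leq2|x|_0$. On the open unit ball of $E_0$ the sum is locally finite, so $\Phi$ is smooth there.

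Let $x\in E_1$ and $|x|_0=1$. By \eqref{net}, $p_n(x)\geq1-2^{-n-1}$ for large $n$. Hence $\Phi(x)\geq2$ and $\nu(x)>1$. Consequently the open set
$$\Omega=\{x\in E_0\mid\nu(x)>|x|_0\}$$
contains $E_1\setminus\{0\}$. For $x\in\Omega$, the point $u=x/\nu(x)$ lies in the open unit ball, and so $\Phi(u)=1$. By convexity $D\Phi(u)u\geq\Phi(u)-\Phi(0)=1$. The classical implicit function theorem, applied to $\Phi(x/\lambda)=1$, shows that $\nu$ is smooth on $\Omega$.
\end{proof}

\begin{thm}\label{bump}
On every sc-Banach space $E$ there is an sc-smooth function $\beta:E\to[0,1]$ which equals $1$ near $0$ and vanishes for $|x|_0\geq1$. Every open cover of an M-polyfold has a subordinate sc-smooth partition of unity.
\end{thm}

\begin{proof}
Let $\beta=\chi\circ\nu$, where $\chi:\R\to[0,1]$ is smooth, equals $1$ on $[0,1/2]$ and vanishes on $[1,\infty)$. Then $\beta$ is continuous on $E_0$ and smooth on an open subset of $E_0$ containing $E_1$. Hence $\beta$ is $\ssc^1$, and $T\beta(x,h)=(\beta(x),D\beta(x)h)$ is of class $C^\infty$ on every level of $E^1\oplus E$. So $T\beta$ is sc-smooth, and therefore so is $\beta$.

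An M-polyfold is a regular space. Rescaling $\beta$, translating it by a smooth vector and restricting it to a chart, we obtain an sc-smooth function into $[0,1]$ which equals $1$ near a given point and is supported in a given neighborhood of that point.

An sc-Banach space is separable. A paracompact, locally second countable space is a disjoint union of second countable open sets. On each of these choose bump functions $\beta_1,\beta_2,\dots$, each supported in a member of the cover, such that the interiors of the sets $\{\beta_i=1\}$ form a cover. The functions $\beta_i\prod_{j<i}(1-\beta_j)$ are a locally finite partition of unity.
\end{proof}

\begin{rem}
An infinite-dimensional separable Banach space contains the dense range of a compact operator, and this range has dimension continuum. Give it the quotient norm and call it $E_1$. Then Proposition \ref{norm} shows that the space has a dense subspace of dimension continuum with a $C^\infty$-smooth norm. This was conjectured in \cite[Section 1]{DHR}.
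\end{rem}

\subsection{Perturbations}

\begin{thm}\label{main}
Let $f$ be an elliptic section of a strong bundle over a tame M-polyfold $X$. Assume that $f^{-1}(0)$ is compact, and let $U$ be an open neighborhood of it. Let $A\subset X$ be a closed set, possibly empty, such that $f$ is in general position at its zeros in $A$. Then there are $\varepsilon>0$ and $\ssc^+$-sections $s_1,\dots,s_l$ supported in $U\setminus A$ such that the elliptic sections $f_\lambda=f+\sum\lambda_is_i$ have the following properties.
\begin{itemize}
\item[(1)] For $|\lambda|<\varepsilon$, the set $f_\lambda^{-1}(0)$ is compact and contained in $U$.
\item[(2)] For almost all such $\lambda$, the section $f_\lambda$ is in general position at every zero, and $f_\lambda^{-1}(0)$ is a compact smooth manifold with corners.
\end{itemize}
The sections $s_i$ can be chosen bounded in any given auxiliary norm.
\end{thm}

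\begin{proof}
Let $x\notin A$ be a zero. By Lemma \ref{model} there are smooth vectors $v_1,\dots,v_k$ spanning a complement of $f'(x)(T^\partial_xX)$ in $Y_x$. By Theorem \ref{bump} there is a bump function $\beta$, equal to $1$ near $x$, supported in $U\setminus A$ and in a chart. The $\ssc^+$-sections $s_i(y)=\beta(y)\rho(y)v_i$ satisfy $s_i(x)=v_i$. For a zero $x\in A$ we take no sections.

In both cases $f+\sum\lambda_is_i$, viewed as a section over $\R^k\times X$, is in general position at $(0,x)$. By Proposition \ref{stabsec} and Lemma \ref{open}, it is in general position at $(0,y)$ for all zeros $y$ of $f$ near $x$. We cover $f^{-1}(0)$ by finitely many such neighborhoods and collect the sections. This gives an elliptic section
$$\mathcal F(\lambda,x)=f(x)+\sum_{i=1}^l\lambda_is_i(x)$$
which is in general position along $\{0\}\times f^{-1}(0)$.

By Theorem \ref{ift}, this compact set has an open neighborhood $S$ in $\mathcal F^{-1}(0)$ which is a second countable manifold with corners, and along which $\mathcal F$ is in general position. Let $S_0\subset S$ be a compact neighborhood of $\{0\}\times f^{-1}(0)$. Choose $\varepsilon>0$ and an open set $U_1$ with $f^{-1}(0)\subset U_1\subset U$ such that $S_0$ contains all zeros of $\mathcal F$ with $|\lambda|<\varepsilon$ and $x\in U_1$. By continuity we may assume that the given auxiliary norm of each $s_i$ is bounded on $U_1$.

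Let $\chi:X\to[0,1]$ be sc-smooth, supported in $U_1$, and equal to $1$ on an open neighborhood $U_2$ of $f^{-1}(0)$. Since $S_0$ is compact, we can decrease $\varepsilon$ so that $(\lambda,x)\in S_0$ and $|\lambda|<\varepsilon$ imply $x\in U_2$. Now define $f_\lambda=f+\sum\lambda_i\chi s_i$; the sections $\chi s_i$ are those of the theorem.

Let $f_\lambda(x)=0$ with $|\lambda|<\varepsilon$. Then $x\in U_1$, since outside of $U_1$ the section $f_\lambda$ equals $f$ and has no zeros. Hence $(\chi(x)\lambda,x)\in S_0$, so that $x\in U_2$ and $\chi(x)=1$. It follows that
$$f_\lambda^{-1}(0)=\{x\mid(\lambda,x)\in S_0\},$$
and that $f_\lambda=\mathcal F(\lambda,\cdot)$ near this set. This proves (1).

By Sard's theorem, almost every $\lambda$ is a regular value of the projection to $\R^l$ on every stratum of $S$. Take such a $\lambda$, a zero $x$ of $f_\lambda$, and $v\in Y_x$. By general position of $\mathcal F$ there is $(\dot\lambda,h)\in\R^l\oplus T^\partial_xX$ with $\mathcal F'(\lambda,x)(\dot\lambda,h)=v$. By regularity there is $h'\in T^\partial_xX$ with $\mathcal F'(\lambda,x)(\dot\lambda,h')=0$. Then $f_\lambda'(x)(h-h')=v$. So $f_\lambda$ is in general position at $x$, and (2) follows from Theorem \ref{ift}.
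\end{proof}

Applied to the proper section $f+t$ of \cite[Theorem 5.22]{II}, this gives that theorem without the Hilbert hypothesis. Applied to a proper elliptic homotopy whose ends are in general position, with $A=\{0,1\}\times X$, it gives a cobordism between the two solution sets.

\section{Appendix}

We show that the neighborhood on level $m$ in (E1) cannot be replaced by a neighborhood on level $m+1$. Let $E_m=H^m(S^1)$, with $|x|_m^2=\sum_k\max(1,|k|)^{2m}|\widehat x(k)|^2$.

\begin{thm}\label{counter}
There are an sc-smooth map $f:E\to E$, with $f(0)=0$ and $Df(0)=1$, and a vector $v\in E_\infty$ such that the following holds for every $m\geq0$.
\begin{itemize}
\item[(1)] $f^{-1}(E_m)=E_m$, and $f:E_m\to E_m$ is injective and proper.
\item[(2)] $Df:E_{m+1}\to{\mathcal L}(E_m)$ is continuous in the operator norm, and its values are invertible.
\item[(3)] The equation $f(x)=tv$ has no solution for $t\neq0$.
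\end{itemize}
\end{thm}

By (1) and (2), the section $(t,x)\mapsto f(x)-tv$ satisfies (R) and (E2), and it satisfies (E1) over neighborhoods on level $m+1$. Its linearization at $(0,0)$ is surjective with a one-dimensional kernel, but its zero set is a single point. The count of solutions is not invariant either: $f$ has exactly one zero, which is transversal, while $f-tv$ has none for $t\neq0$.

\begin{proof}
For $n\geq1$ put $\omega_n=2^{n!}$, so that $\omega_{n+1}=\omega_n^{n+1}$. Let $e_n=\sqrt2\cos(\omega_n\vartheta)$, so that $|e_n|_m=\omega_n^m$, and let $x_n=\langle x,e_n\rangle_0$. Choose a smooth even function $\chi:\R\to[0,1]$ which vanishes on $[-1,1]$ and equals $1$ outside of $(-2,2)$. Define
\begin{gather*}
b_n(c)=2c\sum_{j=0}^n\omega_n^{-nj}\chi(\omega_n^{j+1}c),\qquad N(x)=\sum_{n\geq1}b_n(x_n)e_{n+1},\\
f(x)=x-N(x),\qquad v=\sum_{n\geq1}\omega_n^{-n}e_n.
\end{gather*}
We need three estimates:
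\begin{align}
\omega_{n+1}^m|b_n(c)|&\leq4\omega_n^m|c|&&\text{if }\omega_n^m|c|\leq1,\label{b1}\\
\omega_{n+1}^m|b_n(c)|&\geq2\omega_n^m|c|&&\text{if }\omega_n^m|c|\geq2/\omega_n,\ n\geq m,\label{b2}\\
\omega_{n+1}^m|b_n^{(k)}(c)|&\leq C_k\,\omega_n^{-n+m+k(m+2)}&&\text{if }\omega_n^{m+1}|c|<1,\ n>k.\label{b3}
\end{align}
In \eqref{b1} only the terms with $j\geq m$ contribute. In \eqref{b2} all terms have the same sign, and $\chi=1$ in the term $j=m$. In \eqref{b3} only the terms with $j\geq m+1$ contribute, and their $k$-th derivatives are bounded by a constant times $\omega_n^{-nj+k(j+1)}$.

\medskip\noindent{\bf Smoothness and (2).}
Every point of $E_m$ has a neighborhood on which $\omega_n^m|x_n|<1$ for all $n\geq n_0$. By \eqref{b1}, the tails of $N(x)$ in $E_m$ are dominated there by the tails of $x$. So $N$ is $\ssc^0$.

Near a point of $E_{m+1}$, estimate \eqref{b3} shows that the series for $N$ and its termwise derivatives converge uniformly, the latter as multilinear maps from $E_0$ to $E_m$. Hence the maps
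$$N:E_{m+1}\to E_m\quad\text{and}\quad DN:E_{m+1}\to{\mathcal L}(E_0,E_m)$$
are of class $C^\infty$. In particular $N$ is $\ssc^1$, and the second component of $TN$ is smooth on every level. The first component of $TN$ is $N$ on the shifted scale. So if $N$ is $\ssc^k$, then $TN$ is $\ssc^k$. By induction $N$ is sc-smooth.

For $x\in E_{m+1}$, the operator $DN(x)$ is compact on $E_m$. The operator $1-DN(x)$ is injective because it is triangular, so it is invertible. Since $b_n$ vanishes near $0$, we have $Df(0)=1$.

\medskip\noindent{\bf Proof of (1).}
The equation $f(x)=y$ says that $x$ and $y$ have the same component orthogonal to all $e_n$, and that
\begin{equation}\label{rec}
x_1=y_1,\qquad x_{n+1}=y_{n+1}+b_n(x_n).
\end{equation}
So $f$ is injective. Let $y\in E_m$, and put $s_n=\omega_n^m|x_n|$ and $\eta_n=\omega_n^m|y_n|$. By \eqref{b2},
$$s_n\leq2/\omega_n+\tfrac12(s_{n+1}+\eta_{n+1})\quad\text{for }n\geq m.$$
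If $(s_n)$ is bounded, we may iterate this inequality. Minkowski's inequality then gives, for $k>m$,
\begin{equation}\label{tail}
\Bigl(\sum_{n\geq k}s_n^2\Bigr)^{1/2}\leq4\Bigl(\sum_{n\geq k}\omega_n^{-2}\Bigr)^{1/2}+2\Bigl(\sum_{n>k}\eta_n^2\Bigr)^{1/2}.
\end{equation}

Suppose that $m\geq1$ and $x\in E_{m-1}$, and put $\sigma_n=s_n/\omega_n=\omega_n^{m-1}|x_n|$. Take $n\geq m$ so large that $\eta_k\leq1$ for $k>n$. If $s_n\geq2$, then \eqref{b2} on level $m-1$ gives
$$\sigma_{n+1}\geq2\sigma_n-1/\omega_{n+1}\geq\tfrac32\sigma_n.$$
In particular $s_{n+1}\geq2$, and the argument repeats. Then $\sigma_k\to\infty$, contradicting $x\in E_{m-1}$. So $(s_n)$ is bounded, and $x\in E_m$ by \eqref{tail}. By induction $f^{-1}(E_m)=E_m$.

If $f(x^i)$ converges in $E_m$, then each coordinate of $x^i$ converges by \eqref{rec}, and the tails are uniformly small by \eqref{tail}. Hence $x^i$ converges in $E_m$, and $f$ is proper.

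\medskip\noindent{\bf Proof of (3).}
As $f$ is odd, we may assume $t>0$. If $f(x)=tv$, then \eqref{rec} gives $x_n\geq t\omega_n^{-n}>0$ and $x_{n+1}\geq b_n(x_n)$. Call $x$ {\em $m$-large} if $\omega_n^mx_n\geq2/\omega_n$ for some $n\geq\max(m,1)$. In that case, by \eqref{b2}, the sequence $\omega_n^mx_n$ at least doubles at every later step. It therefore tends to infinity, and if $m\geq1$, then $x$ is $(m-1)$-large.

If $m\geq1$ is so large that $t\geq2/\omega_m$, then $x$ is $m$-large, with $n=m$. Descending, we find that $x$ is $0$-large. Hence $x_n\to\infty$, contradicting $x\in E_0$.
\end{proof}

\section{Glossary}\label{glossary}

The following notions and facts are taken from \cite{I,sc,book}.

\begin{itemize}
\item {\bf Sc-Banach space.} A sequence of Banach spaces $E=E_0\supset E_1\supset\cdots$ with compact inclusions, such that $E_\infty=\bigcap E_m$ is dense in every level $E_m$. The points of $E_\infty$ are called smooth. The shifted scale $E^1$ has the levels $E_{m+1}$.

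\item {\bf Sc-smooth maps.} A map is $\ssc^0$ if it is continuous on every level. An $\ssc^0$-map is $\ssc^1$ if it is differentiable from level $1$ to level $0$, its derivatives extend to bounded operators on level $0$, and $Tf(x,h)=(f(x),Df(x)h)$ is $\ssc^0$ on $U^1\oplus E$. It is $\ssc^{k+1}$ if $Tf$ is $\ssc^k$. The chain rule holds. An sc-smooth map is $C^j$ from level $m+j$ to level $m$. An $\ssc^k$-map remains $\ssc^k$ on the shifted scales. A map which is $C^\infty$ on every level is sc-smooth. See \cite[Propositions 2.2--2.4]{sc}.

\item {\bf Operators.} An sc-operator is bounded on every level, and an $\ssc^+$-operator is an sc-operator into $F^1$. An sc-Fredholm operator is an sc-isomorphism between sc-complements of smooth finite-dimensional subspaces, and vanishes on the finite-dimensional subspace of the domain. Adding an $\ssc^+$-operator preserves this property and the index \cite[Proposition 2.11]{I}.

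\item {\bf Tame M-polyfold.} Let $U$ be relatively open in $[0,\infty)^e\oplus E'$. The degeneracy index of $y\in U$ is the number of vanishing coordinates among $y_1,\dots,y_e$. The space $T_y^\partial U$ consists of the vectors $h$ with $h_i=0$ for these indices. An sc-smooth retraction $r:U\to U$ is tame if it preserves the degeneracy index and $\ker Dr(y)\subset T^\partial_yU$ at the smooth points $y$ of $O=r(U)$. One puts $T_yO=\operatorname{im}Dr(y)$ and $T^\partial_yO=T_yO\cap T_y^\partial U$. An M-polyfold is a paracompact Hausdorff space with an sc-smooth atlas of retracts. It is tame if the atlas consists of tame retracts. Splicing cores are tame. Sc-diffeomorphisms between tame retracts preserve the degeneracy index and the spaces $T^\partial$ \cite[Chapter 2]{book}.

\item {\bf Strong bundle.} Locally it is $\{(y,h)\in O\times F\mid\rho(y)h=h\}$, where the projections $\rho(y)$ define sc-smooth maps $O\oplus F\to F$ and $O\oplus F^1\to F^1$. Strong bundle isomorphisms are fiberwise linear and are sc-diffeomorphisms for both structures. The level $Y_{m,m+1}$ is locally the part lying in $O_m\times F_{m+1}$. An $\ssc^+$-section is locally an sc-smooth map into $F^1$. A section is regularizing if $f(x)\in Y_{m,m+1}$ implies $x\in X_{m+1}$. Of an auxiliary norm we use only that it is a continuous function on $Y_{0,1}$ which is a norm on each fiber.

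\item {\bf General position.} A section $f$ is in general position at a smooth zero $x$ if its linearization $f'(x)$ maps $T^\partial_xX$ onto the fiber $Y_x$. Equivalently, $f'(x)$ is surjective and its kernel is transversal to $T^\partial_xX$, as in \cite[Definition 5.17]{II}.
\end{itemize}

\end{document}
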